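\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}_H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sM}{\mathsf M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sY}{\mathsf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ls}{L^2_{\overline\sigma}}

\title{The primitive equations in Besov spaces of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $3D$ primitive equations with Dirichlet, Neumann or mixed boundary conditions are shown to have a global solution, real analytic for $t>0$ and unique in a scaling invariant class, for arbitrarily large data in $B^{s_p}_{pq}$. Here $1<p<\infty$, $q<\infty$ ($q\le2$ if $p=4$) and
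$s_p=\max\{\frac3p-1,\frac2p-\frac12,\frac4{3p}-\frac13\}$.
For $p>4$ this exponent is negative, and it is optimal for this class of solutions. Moreover, Leray--Hopf solutions are unique whenever the initial energy in thin vertical columns is bounded by a small multiple of their radius.
\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe the large scale motion of the ocean and the atmosphere. They arise from the Navier--Stokes equations when the vertical momentum equation is replaced by the hydrostatic balance. Lions, Temam and Wang \cite{LTW} constructed global weak solutions. Cao and Titi \cite{CT} proved that data of any size in $H^1$ give rise to a unique, global strong solution; for no-slip walls see \cite{KZ}.

Hieber and Kashiwabara \cite{HK} extended this to data in $H^{2/p,p}$. Giga, Gries, Hieber, Hussein and Kashiwabara \cite{G1} reached the Besov spaces $B^{2/p}_{pq}$, $1/p+1/q\le1$, for Dirichlet, Neumann and mixed boundary conditions, and showed that the solutions are real analytic. Data without differentiability were treated in \cite{KPRZ,LT,G2,G3}. In particular, small perturbations of horizontally continuous data are admissible in $L^\infty_HL^1_z$ for Neumann conditions \cite{G3}, and in $L^\infty_HL^q_z$, $q>3$, for mixed conditions \cite{G2}.

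For Neumann conditions much more has recently become known. Li, Liu, Titi and Wang \cite{L2D} proved uniqueness of Leray--Hopf solutions in two dimensions. In three dimensions uniqueness fails, as shown by Liao and Tan \cite{LiaoTan} and by Li, Liu, Titi and Wang \cite{L3D}. One of the data in \cite{L3D} lies in $L^{4,\infty}_HL^\infty_z$. That article also announces uniqueness for data in $L^2\cap L^p_HL^q_z$ with $4\le p<\infty$ and $2/p+1/q=1$, which includes $L^4$ and $H^{1/2}$.

This article determines how far the exponent $2/p$ in \cite{G1} can be lowered. The answer is
\begin{equation}\label{eq:sp}
s_p=\begin{cases}
\frac3p-1,&1<p\le2,\\
\frac2p-\frac12,&2\le p\le4,\\
\frac4{3p}-\frac13,&4\le p<\infty .
\end{cases}
\end{equation}
Our theorems hold for all the boundary conditions of \cite{G1}. Even for Neumann conditions they go beyond the results above in three respects.

First, we prove global well-posedness in $B^{s_p}_{pq}$. For $p>4$ the data are distributions of negative order and may have infinite energy. The vertical velocity is then too large to be treated as a perturbation of the heat equation. We smooth the equation in the vertical variable only, so that the vertical transport is reduced to a commutator of the type used by DiPerna and Lions \cite{DL}. Uniqueness comes from a maximum principle for the vertical primitive of the difference of two solutions.

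Second, we prove uniqueness among all Leray--Hopf solutions as soon as the initial energy in columns of small radius $r$ is at most $\eps r$. The importance of this scaling was pointed out in \cite{L3D}. The condition contains both the space $L^4_HL^2_z$ and the two-dimensional case. Together with the examples of \cite{L3D}, it decides for Neumann conditions and $p<4$ in exactly which spaces $B^s_{pq}$ uniqueness holds.

Third, we show that the last line of \eqref{eq:sp} is optimal for our class of solutions, although the heat flow alone would suggest the smaller value $2/p-1/2$. The obstruction is nonlinear: vertical transport can undo horizontal oscillations before viscosity has damped them.

Section~\ref{sec:pre} fixes the setting and Section~\ref{sec:main} states the results. Sections~\ref{sec:lin} and~\ref{sec:pot} contain the linear estimates. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists what remains open.

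\section{Preliminaries}\label{sec:pre}

Let $\T^2=\R^2/\mathbb Z^2$, $I=(-h,0)$ and $\Omega=\T^2\times I$, with variables $(x,z)$. A bar denotes the mean over $I$. We consider the unforced equations
\begin{equation}\label{eq:PE}
\partial_tv+v\cdot\nabla_Hv+w\,\partial_zv-\Delta v+\nabla_H\pi=0,\qquad \dv\overline v=0,
\end{equation}
for $v\colon\Omega\to\R^2$ and $\pi\colon\T^2\to\R$, where $w=-\int_{-h}^z\dv v$. Each of the two walls $\{z=-h\}$ and $\{z=0\}$ belongs either to $\Gamma_D$ or to $\Gamma_N$, and
\begin{equation}\label{eq:bc}
v=0\ \text{ on }\Gamma_D,\qquad \partial_zv=0\ \text{ on }\Gamma_N .
\end{equation}
Set $\Ls=\{a\in L^2(\Omega)^2:\dv\overline a=0\}$, and let $\mathcal R$ consist of all $a\in\Ls\cap C^\infty(\overline\Omega)^2$ satisfying \eqref{eq:bc}. Initial data are continuous linear functionals on $C^\infty(\overline\Omega)^2$, and $\rightharpoonup$ denotes pointwise convergence of such functionals. A \emph{classical solution with initial value $v_0$} is a solution of \eqref{eq:PE}, \eqref{eq:bc} which is smooth on $(0,\infty)\times\overline\Omega$ and satisfies $v(t)\rightharpoonup v_0$ as $t\to0$. We use the following known result.

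\begin{proposition}[{\cite[Sections 3 and 6]{G1}}]\label{prop:known}
Let $a\in\Ls\cap H^1$ vanish on $\Gamma_D$. Then there is a unique solution $v$ with $v(0)=a$ which lies in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$ for all $T$. Its norm in this space is bounded by a continuous function of $\|a\|_{H^1}$ and $T$. It is classical, and real analytic in $(0,\infty)\times\Omega$. If $a\in\mathcal R$, then $v\in C([0,\infty);C^1(\overline\Omega))$.
\end{proposition}

A \emph{Leray--Hopf solution} is a field $v\in C_w([0,\infty);\Ls)\cap L^2_{loc}([0,\infty);H^1)$, vanishing on $\Gamma_D$, with the following properties. It satisfies \eqref{eq:PE} when tested with smooth $\varphi$ such that $\dv\overline\varphi=0$ and $\varphi|_{\Gamma_D}=0$. Moreover, $\|v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2\le\|v(s)\|_2^2$ for all $t\ge s$, for $s=0$ and for almost every $s>0$. Such solutions exist for all data in $\Ls$ by the Galerkin method, cf.\ \cite{LTW}.

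The spaces $B^s_{pq}=B^s_{pq}(\Omega)^2$ are defined by restriction from $\T^2\times\R$. For $1/p-1<s<1/p$, extension by zero and by even or odd reflection is bounded, and $C_c^\infty(\Omega)^2$ is dense if $q<\infty$; see \cite{Triebel}. In particular, these spaces consist of functionals as above.

We write $S_t=e^{t\Delta_H}$, with kernel $G_t$, and $Z_t=e^{t\partial_z^2}$ with the boundary conditions \eqref{eq:bc}. The vertical heat semigroup with Dirichlet conditions on both walls is $D_t$, and $Q=\nabla_H\Delta_H^{-1}\dv$. For a field $F$ on $\Omega$ let
\[
|F|_z(x)=\|F(x,\cdot)\|_{L^2(I)},\qquad \Phi_F=\int_{-h}^z(F-\overline F).
\]
Thus $\Phi_F$ vanishes on both walls, and $w=-\dv\Phi_v$.

For $t>0$ and $0<\rho\le1/8$ put $\ell=\ell(t,\rho)=\min\{\rho^2,t/2\}$. For functions of $x$, or of $(t,x)$, define
\[
\av f_\rho^2=\sup_x\frac1{\rho^2}\int_{B_\rho(x)}|f|^2,\qquad
\av f_{t,\rho}^2=\sup_x\frac1{\rho^2}\int_{t-\ell}^t\int_{B_\rho(x)}|f|^2 .
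\]
For a field $F$ on $\Omega$ these symbols are applied to $|F|_z$. Clearly $\|f\|_\infty\le\sup_\rho\av f_\rho$, and $\av f_{\rho'}\le C\av f_\rho$ for $\rho'\ge\rho$. If $\phi\ge0$ and $\rho^2+t-s$ is comparable to $R^2$ for all $s\in J$, then the Gaussian decay of $G$ gives
\begin{equation}\label{eq:gauss}
\sup_x\frac1{\rho^2}\int_{B_\rho(x)}\int_JS_{t-s}\phi(s)\,ds\le C\sup_x\frac1{R^2}\int_J\int_{B_R(x)}\phi .
\end{equation}
In the same way $\av{S_tf}_\rho\le C\av f_{\max\{\rho,\sqrt t\}}$.

Fix $\theta\in(0,1/2)$ and let $m=m(t,\rho)=\min\{1,\sqrt t/\rho\}^\theta$. Solutions and data are measured by
\begin{align*}
\|v\|_{\theta,r}&=\sup_{t\le r^2,\ \rho\le r}\ \frac{t^{1/4}}{m(t,\rho)}\big(\av{v(t)}_\rho+\av{\nabla v}_{t,\rho}\big),\\
[a]_{\theta,r}&=\sup_{0<\sigma\le\rho\le r}\ \sigma^{1/2}(\rho/\sigma)^\theta\av{S_{\sigma^3}Z_{\sigma^2}a}_\rho .
\end{align*}
Both norms increase with $\theta$ and $r$. The first is invariant under the Navier--Stokes scaling, and $|v(t)|_z\le t^{-1/4}\|v\|_{\theta,r}$. The second is an anisotropic relative of the Besov--Morrey norms of \cite{KY}. Finally, let
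\[
\mathcal Y(\theta,r,\eps)=\{v_0:\ a_n\rightharpoonup v_0\text{ for some }a_n\in\mathcal R\text{ with }[a_n]_{\theta,r}\le\eps\}.
\]

\section{Main Results}\label{sec:main}

The first result replaces the exponent $2/p$ of \cite{G1} by $s_p$. The data need not satisfy any boundary condition.

\begin{theorem}[Global well-posedness]\label{thm:besov}
Let $1<p<\infty$, $1\le q<\infty$ and $s\ge s_p$, with $q\le2$ if $(p,s)=(4,0)$. Let $v_0\in B^s_{pq}$ and $\dv\overline{v_0}=0$. Then there is exactly one classical solution $v$ with initial value $v_0$ such that
\[
\lim_{r\to0}\|v\|_{\theta,r}=0\quad\text{for some }\theta\in(0,1/2).
\]
It is real analytic in $(0,\infty)\times\Omega$, and $v_0\mapsto v$ is continuous from $B^s_{pq}$ into $C([t_1,t_2];L^2)\cap L^2(t_1,t_2;H^1)$ for $0<t_1<t_2$. If $s>0$, or if $s=0$ and $q\le2$, then $v$ is the only Leray--Hopf solution with initial value $v_0$.
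\end{theorem}

This is a consequence of the next two theorems.

\begin{theorem}[Data of infinite energy]\label{thm:gen}
For $\theta\in(0,1/2)$ there are $\eps_0,r_0,C_0>0$, depending only on $\theta$ and $h$, such that the following holds for $r\le r_0$, $\eps\le\eps_0$ and $v_0\in\mathcal Y(\theta,r,\eps)$.
\begin{itemize}
\item[(a)] There is a classical solution $v$ with initial value $v_0$ and $\|v\|_{\theta,r}\le C_0\eps$. It is real analytic in $(0,\infty)\times\Omega$.
\item[(b)] It is the only classical solution with initial value $v_0$ such that $\|v\|_{\theta,r'}\le C_0\eps_0$ for some $r'>0$.
\item[(c)] If $v_0^n\in\mathcal Y(\theta,r,\eps)$ and $v^n_0\rightharpoonup v_0$, then the corresponding solutions converge to $v$ in $C([t_1,t_2];L^2)\cap L^2(t_1,t_2;H^1)$ for $0<t_1<t_2$.
\end{itemize}
\end{theorem}

\begin{theorem}[Uniqueness of Leray--Hopf solutions]\label{thm:LH}
There is $\eps_1=\eps_1(h)>0$ such that every $v_0\in\Ls$ with
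\begin{equation}\label{eq:morrey}
\limsup_{r\to0}\ \sup_x\ \frac1r\int_{B_r(x)\times I}|v_0|^2<\eps_1^2
\end{equation}
is the initial value of exactly one Leray--Hopf solution.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Let $4\le p<\infty$ and $s<s_p$. Then there is $v_0\in B^s_{p1}\cap\Ls$ such that every classical solution with initial value $v_0$ has $\|v\|_{\theta,r}=\infty$ for all $\theta$ and $r$.
\end{theorem}

\begin{remarks}\label{rem:main}
(a) Let $1<p<4$ and $\Gamma_D=\emptyset$. Then all data in $B^s_{pq}\cap\Ls$ have a unique Leray--Hopf solution \emph{if and only if} $s>s_p$, or $s=s_p$ and $q<\infty$. Sufficiency follows from Theorem~\ref{thm:besov}. For necessity we use \cite[Theorems 1.1 and 1.3]{L3D}, by which each of the data (1.7) and (1.9) of that article has a continuum of Leray--Hopf solutions. These data are lacunary sums of smooth fields $U_\lambda$, with $\|\nabla^kU_\lambda\|_p\le C_k\lambda^{k+1/2-2/p}$ and $\|\nabla^kU_\lambda\|_p\le C_k\lambda^{k+1-3/p}$, respectively. So the first lies in $B^{s_p}_{p\infty}$ for $2\le p<4$, and the second for $p\le2$. The first example also shows that finiteness of the left side of \eqref{eq:morrey} is not enough.

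(b) The left side of \eqref{eq:morrey} vanishes on the Lorentz spaces $L^{4,q}_HL^2_z$ for all $q<\infty$. It also vanishes for every $v_0\in\Ls$ which is independent of $x_2$. Hence the uniqueness in two dimensions proved in \cite{L2D} persists for no-slip walls, and holds even among three-dimensional solutions.

(c) Theorem~\ref{thm:gen} applies to all $v_0\in L^p_HL^q_z$ with $\dv\overline{v_0}=0$, where $4\le p<\infty$ and $2/p+1/q=1$. Indeed, $\av{Z_{\sigma^2}a}_\rho\le C\sigma^{-1/2}(\sigma/\rho)^{2/p}\|a\|_{L^p_HL^q_z}$, and one argues by density as in the proof of Theorem~\ref{thm:besov}. Finite energy is not needed here. On the other hand, for $q<2$ we get uniqueness only in the class of Theorem~\ref{thm:gen}(b), whereas the result announced in \cite{L3D} concerns all Leray--Hopf solutions.
\end{remarks}

\section{Linear Theory}\label{sec:lin}

Let $\Theta_t$ be the heat kernel on $\R$. The kernel of $Z_t$ is
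\begin{equation}\label{eq:images}
p_t(z,z')=\sum\pm\Theta_t(z-z''),
\end{equation}
where $z''$ runs through the images of $z'$ under reflections in the walls, and each reflection in $\Gamma_D$ changes the sign. So $Z_t$ has the usual one-dimensional smoothing properties for $t\le1$. We first estimate the pressure, which for $\Gamma_D\ne\emptyset$ is coupled to the stress on the wall. Let $d(z)$ be the distance from $z$ to $\partial I$.

\begin{lemma}\label{lem:press}
For $1<p,q<\infty$ there are $\rho_0,C>0$ with the following property. Let $\rho\le\rho_0$, let $J=[t_0,t_1]$ have length at most $2\rho^2$, and put $\nn f=\sup_x\|f\|_{L^q(J;L^p(B_\rho(x)))}$. Let $F$ and $\Pi=\Pi(t,x)$ be smooth for $t\in J$. Assume that $F$ satisfies \eqref{eq:bc}, that $\dv\overline F=0$, and that
\[
\partial_tF-\Delta F+\nabla_H\Pi=f_0+\partial_zf_1,\qquad \int_I\Big(|f_0|+\frac{|f_1|}d\Big)dz\le g,
\]
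with smooth $f_0,f_1$, where $f_1$ vanishes on the walls. Put $\tau=|\partial_zF(\cdot,0)|+|\partial_zF(\cdot,-h)|$. Then for $0\le\chi\in C^1(J)$
\[
\nn{\chi\tau}+|\log\rho|^{-1}\nn{\chi\nabla_H\Pi}\le C\big(\nn{\chi g}+\nn\Lambda\big),
\]
where
\[
\Lambda(t)=\frac{\chi(t_0)}{(t-t_0)^{3/4}}S_{t-t_0}|F(t_0)|_z+\int_{t_0}^t\frac{|\chi'(s)|}{(t-s)^{3/4}}S_{t-s}|F(s)|_z\,ds .
\]
\end{lemma}

\begin{proof}
Averaging in $z$ and applying $Q$ gives $\nabla_H\Pi=Q(\overline{f_0}+h^{-1}[\partial_zF]_{-h}^0)$. The operator $Q$ is bounded on $L^p(\T^2)$, and its kernel is $O(|x|^{-2})$ off the diagonal. Cover $\T^2$ by balls of radius $\rho$ with bounded overlap. There are $O(j)$ of them at distance about $j\rho$ from a given ball, $j\le1/\rho$, and each contributes with a factor $j^{-2}$. Hence
\begin{equation}\label{eq:CZ}
\nn{\chi\nabla_H\Pi}\le C|\log\rho|\big(\nn{\chi g}+\nn{\chi\tau}\big).
\end{equation}

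Let $z_0$ be a Dirichlet wall, $k_s(z)=(\partial_1p_s)(z_0,z)$ and $y=|z-z_0|\ge d(z)$. The sum \eqref{eq:images} defining $k_s$ is odd about $z_0$, and therefore
\[
|k_s|+y|\partial_zk_s|\le C\mathsf q_y(s),\qquad \mathsf q_y(s)=ys^{-3/2}e^{-y^2/8s}.
\]
The norms of $\mathsf q_y(s)$ in $L^1_y$, $L^2_y$ and $L^\infty_y$ are bounded by $Cs^{-1/2}$, $Cs^{-3/4}$ and $Cs^{-1}$. We differentiate Duhamel's formula for $\chi F$ at $z_0$ and integrate the term with $f_1$ by parts. This gives
\[
\chi|\partial_zF(\cdot,z_0)|\le C\Big(\mathcal T+\Lambda+\int_{t_0}^t(t-s)^{-1/2}S_{t-s}|\chi\nabla_H\Pi|\,ds\Big),
\]
where $\mathcal T=\int_{t_0}^t\int_I\mathsf q_y(t-s)\,\chi(s) S_{t-s}(|f_0|+|f_1|/d)\,dz\,ds$. The last term has norm at most $C\rho\nn{\chi\nabla_H\Pi}$, and by \eqref{eq:CZ} it can be absorbed if $\rho_0$ is small.

It remains to show $\nn{\mathcal T}\le C\nn{\chi g}$. For $\phi\ge0$ supported in $J\times B_\rho(x)$ we have
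\[
\iint\mathcal T\phi\le\iint\chi g\,\phi^*,\qquad \phi^*(s)=\sup_{y>0}\int_0^{t_1-s}\mathsf q_y(\sigma)S_\sigma\phi(s+\sigma)\,d\sigma .
\]
Since $\mathsf q_y(\sigma)\le Cy^{-2}(1+\sigma/y^2)^{-3/2}$, the function $\phi^*$ is dominated by the maximal function in $t$ of the maximal function in $x$ of $\phi$. By the Fefferman--Stein inequality \cite{FS}, $\|\phi^*\|_{L^{q'}L^{p'}}\le C\|\phi\|_{L^{q'}L^{p'}}$. We use this on $B_{2\rho}(x)$. At distance $j\rho$ from $B_\rho(x)$, $j\ge1$, the bound $\mathsf q_y(\sigma)\le C/\sigma$ gives $\phi^*\le C\rho^{-4}e^{-cj^2}\|\phi\|_{L^1}$. H\"older's inequality and summation over the covering complete the proof.
\end{proof}

In the next lemma the product of $w$ and $F$ is controlled by $\partial_zw$ and without loss of a full derivative.

\begin{lemma}\label{lem:comm}
Let $F$ be smooth for $0<t\le t_0\le1$, satisfy \eqref{eq:bc} and solve
\[
\partial_tF-\Delta F+\partial_z(wF)=f_0+\partial_zf_1+f_2,
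\]
where $w$ and $f_1$ are smooth and vanish on the walls. Let $y$ be a smooth field with $(\partial_t-\Delta_H)y=0$. Put $\lambda=t_0-t$ and $\zeta(t)=Z_\lambda F(t)-y(t)$. Then, in the sense of distributions,
\begin{align*}
(\partial_t-\Delta_H)|\zeta|_z\le{}&C\lambda^{-1/4}\big(|\partial_zw|_z|F|_z+\|f_0\|_{L^1_z}\big)+C\lambda^{-1/2}|f_1|_z+|f_2|_z\\
&+|w\,\partial_zy|_z+|\partial_zw|_z\|y\|_{L^\infty_z}.
\end{align*}
\end{lemma}

\begin{proof}
With $\mathcal C=w\partial_zZ_\lambda F-Z_\lambda\partial_z(wF)$ we have
\[
(\partial_t-\Delta_H)\zeta=-w\partial_z\zeta-w\partial_zy+\mathcal C+Z_\lambda(f_0+\partial_zf_1+f_2).
\]
Extend $w$ oddly across both walls. By \eqref{eq:images}, the map $F\mapsto\mathcal C$ has the kernel $\sum\pm\Theta_\lambda'(z-z'')(w(z)-w(z''))$. Since $|w(z)-w(z'')|\le C|z-z''|^{1/2}|\partial_zw|_z$, Schur's test gives $|\mathcal C|_z\le C\lambda^{-1/4}|\partial_zw|_z|F|_z$. Furthermore,
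\[
\Big|\int_Iw\partial_z\zeta\cdot\zeta\Big|=\frac12\Big|\int_I\partial_zw\,|\zeta|^2\Big|\le|\partial_zw|_z\big(C\lambda^{-1/4}|F|_z+\|y\|_{L^\infty_z}\big)|\zeta|_z .
\]
Now multiply the equation in $L^2(I)$ by $\zeta(|\zeta|_z^2+\eta^2)^{-1/2}$, use the convexity of $(|\zeta|_z^2+\eta^2)^{1/2}$, and let $\eta\to0$.
\end{proof}

\section{Heat potentials and local energy inequalities}\label{sec:pot}

From now on $\theta$ is fixed, constants $C$ may depend on $\theta$ and $h$, and $r\le r_0$ with $r_0$ small. Given $T\le r^2$, we take suprema over $0<t\le T$ and $0<\rho\le r$ and set
\begin{gather*}
\sM(f)=\sup t^{1/4}m^{-1}\av{f(t)}_\rho,\qquad \sD(f)=\sup t^{1/4}m^{-1}\av f_{t,\rho},\\
\sY_{\alpha,\nu}(f)=\sup t^{1/2}(\ell/t)^\alpha\rho^{2\nu}m^{-1}\av f_{t,\rho}.
\end{gather*}
We write $\|v\|=\sM(v)+\sD(\nabla v)$. Unless stated otherwise $T=r^2$, in which case $\|v\|$ is equivalent to $\|v\|_{\theta,r}$. Since $|\phi|\le t^{-1/4}\sM(\phi)$ and $\ell\le\rho^2$,
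\begin{equation}\label{eq:prod}
\begin{gathered}
\sY_{0,0}(\phi f)\le C\sM(\phi)\sD(f),\qquad \sY_{3/8,0}(t^{1/4}\phi f)\le C\sM(\phi)\sY_{1/4,0}(f),\\
\sY_{3/8,0}(t^{1/4}f)\le Cr^{1/4}\sY_{1/4,1/8}(f).
\end{gathered}
\end{equation}
For $f\ge0$ let $K_\gamma f(t)=\int_0^t(t-s)^{-\gamma}S_{t-s}f(s)\,ds$.

\begin{lemma}\label{lem:pot}
Let $\gamma,\alpha,\nu\ge0$ and $\gamma+\alpha+\nu<1/2$.
\begin{itemize}
\item[(a)] $\av{K_\gamma f(t)}_\rho\le Ct^{-\gamma-\nu}m(t,\rho)\sY_{\alpha,\nu}(f)$.
\item[(b)] If $\rho\ge\sqrt t$, then $\av{K_{1/2}f}_{t,\rho}\le Cm(t,\rho)\sup_{s\le t}s^{1/2}m(s,\rho)^{-1}\av f_{s,\rho}$. This remains true if $S_{t-s}$ is replaced by $S_{2(t-s)}$.
\item[(c)] $\int_0^t\|f\|_{L^2(\T^2)}\,ds\le C_r\,t^{\theta/2}\sY_{\alpha,\nu}(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\sY_{\alpha,\nu}(f)=1$ and $\sigma^2=2^{-j}t$, $j\ge1$. We use the Cauchy--Schwarz inequality and \eqref{eq:gauss}. The times $t-s\in(\sigma^2/2,\sigma^2)$ contribute at most
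\[
C\sigma^{1-2\gamma}\av f_{t,\max\{\sigma,\rho\}}\le C\sigma^{1-2\gamma-2\nu}(t/\sigma^2)^\alpha t^{-1/2}m(t,\rho).
\]
With $R=\max\{\sqrt t,\rho\}$, the times $s\in(\sigma^2/2,\sigma^2)$ contribute at most
\[
Ct^{-\gamma}\sigma\av f_{\sigma^2,R}\le Ct^{-\gamma-\nu}(\sigma/R)^\theta .
\]
Both bounds are summable in $j$.

(b) The times $s<t/4$ are treated as in the last display. By Minkowski's inequality, the others contribute at most $C\sqrt t\,(\av f_{t,\rho}+\av f_{t/2,\rho})$.

(c) Take $\rho=r$ and sum over dyadic time intervals.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $b,n,\phi,f\ge0$, with $b$ smooth, satisfy $(\partial_t-\Delta_H)b+n^2\le Ct^{-1}b+\phi f$ on $(0,T]\times\T^2$. Assume that $\av{\sqrt b}_{t,\rho}\le At^{1/4}m$ whenever $\rho\ge\sqrt t$. Then
\[
\sM(\sqrt b)^2+\sD(n)^2\le CA^2+CA',\qquad A'=\sM(\phi)\,\sY_{3/8,0}(t^{1/4}f).
\]
\end{lemma}

\begin{proof}
For $t/2<s<3t/4$ we have $b(t)\le CS_{t-s}b(s)+C\int_{t/2}^tS_{t-s'}(\phi f)(s')\,ds'$. Average over $s$ and over $B_\rho(x)$, and use \eqref{eq:gauss}. The first term contributes at most $CA^2t^{-1/2}m^2$. In the second term, the times $t-s'\in(\sigma^2/2,\sigma^2)$ contribute at most $CA'\sigma(t/\sigma^2)^{3/8}t^{-1}m^2$. Summing over $\sigma^2=2^{-j}t$ bounds $\sM(\sqrt b)$.

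Next, test the inequality with a cut-off function which equals $1$ on $(t-\ell,t)\times B_\rho(x)$ and vanishes outside $(t-\frac32\ell,t]\times B_{2\rho}(x)$. This gives
\[
\av n_{t,\rho}^2\le C\sM(\sqrt b)^2t^{-1/2}m^2+CA'\ell^{1/2}(t/\ell)^{3/8}t^{-1}m^2,
\]
which bounds $\sD(n)$ because $\ell\le t$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Pressure and vertical velocity}

Let $v_1,v_2$ be classical solutions with $\|v_i\|\le K<\infty$. Put $(V,W,\Pi)=(v_1-v_2,w_1-w_2,\pi_1-\pi_2)$, $\delta=\|V\|$ and
\[
g=\sum_{i=1,2}\big(|v_i|_z|\nabla V|_z+|V|_z|\nabla v_i|_z\big),\qquad \tau=|\partial_zV(\cdot,0)|+|\partial_zV(\cdot,-h)|.
\]
With $\mathcal N=\dv(v_1\otimes V+V\otimes v_2)$ we have
\begin{equation}\label{eq:V}
\partial_tV-\Delta V+\nabla_H\Pi=-\mathcal N-\partial_z(w_1V+Wv_2).
\end{equation}

\begin{lemma}\label{lem:basic}
We have $\sY_{0,0}(g)\le CK\delta$ and $\sY_{1/4,0}(\tau)+\sY_{1/4,1/8}(\nabla_H\Pi)\le C(1+K)\delta$. Moreover,
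\begin{equation}\label{eq:Phi}
|(\partial_t-\Delta)\Phi_V+w_2V+Wv_1|\le C(g+\tau),\qquad |(\partial_t-\Delta)\Phi_V|_z\le C(g+\tau).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:prod}. By Hardy's inequality, $|w_1/d|_z\le C|\nabla v_1|_z$, and likewise for $W$. So Lemma~\ref{lem:press} applies to \eqref{eq:V} with $Cg$ in place of $g$. Take $p=q=2$, $J=[t-\frac32\ell,t]$, and $\chi$ with $\chi(t-\frac32\ell)=0$, $\chi=1$ on $[t-\ell,t]$ and $|\chi'|\le C/\ell$. Then $\rho^{-1}\nn\Lambda\le C\ell^{-1/4}t^{-1/4}m\,\delta$. Since $|\log\rho|\le C\rho^{-1/4}$, the second claim follows.

Now apply $F\mapsto\Phi_F$ to \eqref{eq:V}. The pressure drops out, as in \cite{CT}. We have $|\Phi_{\mathcal N}|\le Cg$ and $|\Phi_{\partial_z^2V}-\partial_z^2\Phi_V|\le2\tau$. Since $w_1V+Wv_2=w_2V+Wv_1$ and $|w_2V+Wv_1|_z\le Cg$, we obtain \eqref{eq:Phi}.
\end{proof}

Taking $v_2=0$, we obtain three facts about a single solution $v$ with $\|v\|\le K$. First, by Lemma~\ref{lem:pot}(c), for all $\varphi\in C^\infty(\overline\Omega)^2$ and $0<s<t\le T$,
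\begin{equation}\label{eq:equi}
\Big|\int_\Omega(v(t)-v(s))\cdot\varphi\Big|\le C(\varphi,K,r)\,t^{\theta/2}.
\end{equation}
Second, suppose that $v$ has an initial value $a\in\Ls$. Since $(\partial_t-\Delta)\Phi_v\in L^1(0,T;L^2)$, testing with eigenfunctions shows that Duhamel's formula for $\Phi_v$ holds from time $0$. As $|\nabla G_t|\le Ct^{-1/2}G_{2t}$, Lemma~\ref{lem:pot}(b) gives
\begin{equation}\label{eq:w}
w=w^L+w^N,\quad w^L=-\dv S_tD_t\Phi_a,\quad \av{w^N}_{t,\rho}\le C(K+K^2)m\ \text{ for }\rho\ge\sqrt t .
\end{equation}
Third, the vertical transport does not appear in the balance for $e=|v|_z^2$:
\begin{equation}\label{eq:e}
(\partial_t-\Delta_H)e+2|\nabla v|_z^2=-\dv\int_Iv|v|^2dz-2h\,\overline v\cdot\nabla_H\pi .
\end{equation}
We shall often use
\begin{equation}\label{eq:agmon}
\|F\|_{L^\infty_z}^2\le C|F|_z\big(|F|_z+|\partial_zF|_z\big).
\end{equation}
It shows that the divergence term in \eqref{eq:e} is at most $|\nabla v|_z^2+C(e^2+e^3)$. Thus, if $K\le1$,
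\begin{equation}\label{eq:e2}
(\partial_t-\Delta_H)e+|\nabla v|_z^2\le Ct^{-1}e+C|v|_z|\nabla_H\pi| .
\end{equation}

\subsection{\textit{A priori} bounds}

\begin{proposition}\label{prop:apriori}
There are $\eps_0,r_0,C_0>0$ such that, if $a\in\mathcal R$, $r\le r_0$ and $[a]_{\theta,r}\le\eps_0$, then the solution with initial value $a$ satisfies $\|v\|_{\theta,r}\le C_0[a]_{\theta,r}$.
\end{proposition}

\begin{proof}
Write $[a]=[a]_{\theta,r}\le1$. Since $v\in C([0,\infty);C^1)$ and $\theta<1/2$, the norm $\|v\|$ is continuous in $T\in(0,r^2]$ and tends to $0$ with $T$. It therefore suffices to show that $\|v\|\le1$ implies
\begin{equation}\label{eq:boot}
\|v\|\le C[a]+C\|v\|^2+Cr^{1/8}\|v\| .
\end{equation}

\textbf{Step 1.} Fix $t_0=R^2\le T$. We apply Lemma~\ref{lem:comm} to $F=v$, with $f_0=-\dv(v\otimes v)$, $f_1=0$ and $f_2=-\nabla_H\pi$. On $(0,R^3)$ we take $y=Z_{R^2}S_ta$, so that $\zeta(0)=0$. On $(R^3,R^2)$ we take $y=0$. With $g=|v|_z|\nabla v|_z$ this gives
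\[
|v(t_0)|_z\le S_{R^2-R^3}|S_{R^3}Z_{R^2}a|_z+CK_{1/4}g(t_0)+CK_0|\nabla_H\pi|(t_0)+U,
\]
where
\[
U=\int_0^{R^3}S_{R^2-t}\Sigma\,dt,\qquad \Sigma=|w\partial_zy|_z+|\partial_zw|_z\|y\|_{L^\infty_z}.
\]
By Lemmas~\ref{lem:pot}(a) and~\ref{lem:basic}, the norm $\av\cdot_\rho$ of the first three terms is at most
\[
C\big([a]+\|v\|^2+r^{1/4}\|v\|\big)R^{-1/2}m(t_0,\rho).
\]

\textbf{Step 2.} To estimate $U$, let $t\le R^3$, $R\le\rho\le r$ and $\mu=(R/\rho)^\theta$. Put $b(t)=|S_tZ_{\sigma^2}a|_z$ with $\sigma=t^{1/3}/2$. Then $\av{b(t)}_\rho\le C[a]t^{-1/6}\mu$. Since $y=Z_{R^2-\sigma^2}S_tZ_{\sigma^2}a$ and $\sigma\le R/2$, the decomposition \eqref{eq:w} gives
\[
\Sigma\le Cb\,\big(R^{-1}\|w^L\|_{L^\infty_z}+R^{-3/2}|w^N|_z+R^{-1/2}|\nabla v|_z\big).
\]
If $\chi$ is the indicator function of a subinterval of $I$, then $|\partial_z^2Z_s\chi|_z\le Cs^{-3/4}$ by \eqref{eq:images}. Pairing the identity $f=Z_{\sigma_0^2}f-\int_0^{\sigma_0^2}\partial_z^2Z_{s/2}Z_{s/2}f\,ds$ with such $\chi$, we find
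\[
\|\Phi_f\|_{L^\infty_z}\le C|Z_{\sigma_0^2}f|_z+C\int_0^{\sigma_0}s^{-1/2}|Z_{s^2}f|_z\,ds .
\]
For $f=S_{t/2}a$ and $\sigma_0^3=t/2$, the norm $\av\cdot_\rho$ of the right side is at most $C[a]t^{-1/6}\mu$. Hence $\av{\|w^L(t)\|_{L^\infty_z}}_\rho\le C[a]t^{-2/3}\mu$. Using $m(t,\rho)\le\mu$ and the Cauchy--Schwarz inequality, we obtain
\[
\frac1{\rho^2}\int_{t/2}^t\int_{B_\rho(x)}\Sigma\le C[a]\,t^{1/3}\big(R^{-1}t^{-1/6}+R^{-3/2}+R^{-1/2}t^{-1/4}\big)\mu^2 .
\]
The sum over $t=2^{-j}R^3$, $j\ge0$, is at most $C[a]R^{-1/2}\mu^2$. By \eqref{eq:gauss}, the same bound holds for the mean of $U$ over $B_\rho(x)$, and $\|U\|_\infty\le C[a]R^{-1/2}$. Consequently $\av U_\rho\le C[a]R^{-1/2}m(t_0,\rho)$ for all $\rho\le r$.

\textbf{Step 3.} We have shown $\sM(v)\le C([a]+\|v\|^2+r^{1/4}\|v\|)$. By \eqref{eq:e2}, \eqref{eq:prod} and Lemma~\ref{lem:energy}, $\sD(\nabla v)^2\le C\sM(v)^2+Cr^{1/4}\|v\|^2$. This proves \eqref{eq:boot}.
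\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
If $\eps$ and $r$ are small in terms of $\theta$ and $h$, then two classical solutions with the same initial value and with $\|v_1\|,\|v_2\|\le\eps$ coincide.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:basic} and assume $\delta>0$. Put $\Phi=\Phi_V$, $\tilde g=g+\tau$, $\mathsf v=|v_1|+|v_2|$, $\beta=\|\mathsf v\|_{L^\infty_z}$ and
\[
L=\partial_t+v_2\cdot\nabla_H+w_2\partial_z-\Delta .
\]
Since $V=\partial_z\Phi+\overline V$, $|w_2\overline V|\le Cg$ and $W=-\dv\Phi$, Lemma~\ref{lem:basic} and \eqref{eq:agmon} give
\begin{equation}\label{eq:LPhi}
|L\Phi|\le C\mathsf v|\nabla\Phi|+C\tilde g,\qquad \sY_{1/4,0}(\tilde g)\le C\delta,\qquad \sY_{0,0}(\beta^2)\le C\eps^2 .
\end{equation}
Moreover, $|(\partial_t-\Delta_H)\overline V|\le C(\tilde g+|\nabla_H\Pi|)$. As $V(t)\rightharpoonup0$, Duhamel's formula, \eqref{eq:Phi} and Lemma~\ref{lem:pot}(c) yield
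\begin{equation}\label{eq:rate}
\|\Phi(t)\|_2+\|\overline V(t)\|_2\le C_r\,t^{\theta/2}.
\end{equation}

\textbf{Step 1.} We show that $|\Phi|\le C\delta$. Where $\Phi\ne0$, put $n^2=|\nabla\Phi|^2-|\nabla|\Phi||^2$. Then $L|\Phi|\le|L\Phi|-n^2/|\Phi|$ and $|\nabla\Phi|\le|\nabla|\Phi||+n$, so that
\[
L|\Phi|\le C\big(\mathsf v|\nabla|\Phi||+\mathsf v^2|\Phi|+\tilde g\big).
\]
Let $\kappa=\kappa(t,x)>0$ and $Y=(|\Phi|-\kappa)_+$. On $\{Y>0\}$ we get
\begin{equation}\label{eq:LY}
LY\le C(\mathsf v|\nabla Y|+\mathsf v^2Y)+\big\{C(\beta|\nabla_H\kappa|+\beta^2\kappa+\tilde g)-(\partial_t-\Delta_H)\kappa\big\}.
\end{equation}
We choose
\[
\kappa=\lambda(1+E-E^2),\qquad E=C_1K_0(\beta^2+\tilde g/\lambda),\qquad \lambda=C_2\delta .
\]
By Lemma~\ref{lem:pot}(a), $0\le E\le CC_1(\eps^2+1/C_2)$. Given $C_1$, this is at most $1/4$ for large $C_2$ and small $\eps$. Then $\lambda\le\kappa\le2\lambda$, $|\nabla_H\kappa|\le\lambda|\nabla_HE|$ and
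\[
(\partial_t-\Delta_H)\kappa\ge\tfrac12C_1(\lambda\beta^2+\tilde g)+2\lambda|\nabla_HE|^2 .
\]
We fix $C_1$ so large that the braces in \eqref{eq:LY} are nonpositive. Since $Y$ vanishes on the walls,
\[
\int_\Omega\mathsf v^2Y^2\le C\eps^2t^{-1/2}\|Y\|_2\|\partial_zY\|_2 .
\]
Testing \eqref{eq:LY} with $Y$ therefore gives $\frac d{dt}\|Y\|_2^2\le C\eps^4t^{-1}\|Y\|_2^2$. By \eqref{eq:rate}, $\|Y(t)\|_2^2\le C_r(t/s)^{C\eps^4}s^\theta$. If $C\eps^4<\theta$, letting $s\to0$ shows that $Y=0$. Thus $|\Phi|\le k:=2C_2\delta$.

\textbf{Step 2.} We show that $\sD(Wv_2)\le C\eps\delta$. Let $B=|v_2|^2(|\Phi|^2+17k^2)$. We have
\begin{gather*}
L|\Phi|^2\le-|\nabla\Phi|^2+C\delta(\delta\beta^2+\tilde g),\qquad L|v_2|^2=-2|\nabla v_2|^2-2v_2\cdot\nabla_H\pi_2,\\
2\big|\nabla|v_2|^2\cdot\nabla|\Phi|^2\big|\le\tfrac12|v_2|^2|\nabla\Phi|^2+32k^2|\nabla v_2|^2 .
\end{gather*}
Hence
\[
LB+\tfrac12|v_2|^2|\nabla\Phi|^2+2k^2|\nabla v_2|^2\le C\delta|v_2|^2(\delta\beta^2+\tilde g)+C\delta^2|v_2||\nabla_H\pi_2| .
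\]
We integrate over $I$, noting that $\partial_zB=0$ on the walls. The transport terms become $\int_I(v_2\cdot\nabla_HB+B\dv v_2)$, whose modulus is at most
\[
\int_I\big(\tfrac14|v_2|^2|\nabla\Phi|^2+k^2|\nabla v_2|^2\big)+C\delta^2\beta^2|v_2|_z^2 .
\]
So $b=\int_IB\,dz$ satisfies $b\le C\delta^2|v_2|_z^2$ and
\begin{equation}\label{eq:b}
(\partial_t-\Delta_H)b+\tfrac18|Wv_2|_z^2\le C\delta|v_2|_zf,\qquad f=|v_2|_z(\delta\beta^2+\tilde g)+\delta|\nabla_H\pi_2| .
\end{equation}
By \eqref{eq:prod}, \eqref{eq:LPhi} and Lemma~\ref{lem:basic}, $\sY_{3/8,0}(t^{1/4}f)\le C\eps\delta$. The claim follows from Lemma~\ref{lem:energy}.

\textbf{Step 3.} Apply Lemma~\ref{lem:comm} to \eqref{eq:V} on $(s,t)$, with $w=w_1$, $f_1=-Wv_2$ and $y=0$. By \eqref{eq:rate}, $Z_{t-s}V(s)=Z_{t-s}(\overline V+\partial_z\Phi)(s)\to0$ in $L^2$ as $s\to0$. Therefore
\[
|V|_z\le C\big(K_{1/4}g+K_{1/2}|Wv_2|_z+K_0|\nabla_H\Pi|\big).
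\]
By Step 2 and Lemmas~\ref{lem:pot} and~\ref{lem:basic},
\begin{equation}\label{eq:Vav}
\av V_{t,\rho}\le C(\eps+r^{1/4})\,\delta\,t^{1/4}m\qquad\text{for }\rho\ge\sqrt t .
\end{equation}

\textbf{Step 4.} Multiplying \eqref{eq:V} by $V$ and integrating over $I$ gives
\[
(\partial_t-\Delta_H)|V|_z^2+2|\nabla V|_z^2\le C\|V\|_{L^\infty_z}g+2|Wv_2|_z|\nabla V|_z+C|V|_z|\nabla_H\Pi| .
\]
We use $\|V\|_{L^\infty_z}g\le t^{-1/2}\|V\|^2_{L^\infty_z}+t^{1/2}g^2$, inequality \eqref{eq:agmon}, and $t^{1/2}g^2\le C\eps^2|\nabla V|_z^2+C\delta^2\sum_i|\nabla v_i|_z^2$. This yields
\[
(\partial_t-\Delta_H)|V|_z^2+|\nabla V|_z^2\le C\Big(t^{-1}|V|_z^2+|Wv_2|_z^2+\delta^2\sum_i|\nabla v_i|_z^2+|V|_z|\nabla_H\Pi|\Big).
\]
Add large multiples of \eqref{eq:b} and of $\delta^2$ times \eqref{eq:e2} for $v_1$ and $v_2$. Then $b^*=|V|_z^2+C_3(b+\delta^2|v_1|_z^2+\delta^2|v_2|_z^2)$ satisfies
\[
(\partial_t-\Delta_H)b^*+|\nabla V|_z^2\le Ct^{-1}b^*+C\big(|V|_z+\delta|\mathsf v|_z\big)\big(f+|\nabla_H\Pi|+\delta|\nabla_H\pi_1|\big).
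\]
Lemma~\ref{lem:energy}, together with \eqref{eq:Vav} and \eqref{eq:prod}, gives $\delta^2\le C(\eps+r^{1/4})\delta^2$. This is impossible for small $\eps$ and $r$. So $v_1=v_2$ on $(0,r^2]$, and then for all times by Proposition~\ref{prop:known}.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
After decreasing $\eps_0$, part (b) is Proposition~\ref{prop:unique}.

Let $v^n$ be classical solutions with $\|v^n\|_{\theta,r}\le C_0\eps$ whose initial values converge to $v_0$. For $t\le r^2$ they are bounded in $L^2(t/2,t;H^1)$. So there are $t_n\in(t/2,t)$ such that $v^n(t_n)$ is bounded in $H^1$. By Proposition~\ref{prop:known}, $v^n$ is bounded in $H^1(t,t_2;L^2)\cap L^2(t,t_2;H^2)$ for every $t_2$. By the Aubin--Lions lemma, a subsequence converges in the sense of (c) to a strong solution $v$ on $(0,\infty)$. This solution is classical and real analytic by Proposition~\ref{prop:known}. It satisfies $\|v\|_{\theta,r}\le C_0\eps$, and by \eqref{eq:equi} its initial value is $v_0$. By (b), the whole sequence converges.

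Applied to the solutions given by Proposition~\ref{prop:apriori}, this proves (a). Applied to the solutions given by (a), it proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LH}]
Let $v$ be a Leray--Hopf solution with initial value $v_0$, and assume
\begin{equation}\label{eq:morrey2}
\rho\av{v_0}_\rho^2\le\eps^2\quad\text{for all }\rho\le r,
\end{equation}
where $\eps$ and $r$ are small in terms of $h$. We show that $v_0\in\mathcal Y(\frac14,r,C\eps)$ and that $v$ is the solution of Theorem~\ref{thm:gen}.

\textbf{Step 1.} We recall why $v$ is classical, cf.\ \cite{LT}. For almost every $s$, the energy inequality holds from time $s$ and Proposition~\ref{prop:known} provides a strong solution $v_2$ with $v_2(s)=v(s)$. It is an admissible test field on $[s+\eta,t]$. Letting $\eta\to0$, we obtain for $V=v-v_2$ and $W=w-w_2$
\[
\|V(t)\|_2^2+2\int_s^t\|\nabla V\|_2^2\le2\int_s^t\Big|\int_\Omega(V\cdot\nabla_Hv_2+W\partial_zv_2)\cdot V\Big| .
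\]
By Ladyzhenskaya's inequality on $\T^2$, applied to $|V|_z$ and $|\nabla v_2|_z$, the inner integral is at most $C\|V\|_{H^1}^{3/2}\|V\|_2^{1/2}\|v_2\|_{H^1}^{1/2}\|v_2\|_{H^2}^{1/2}$. Gronwall's lemma gives $V=0$. In addition, weak continuity and the energy inequality imply $v(t)\to v_0$ in $L^2$ as $t\to0$.

\textbf{Step 2.} We propagate \eqref{eq:morrey2} by an iteration over scales in the manner of \cite{CKN}; for the Navier--Stokes equations with Morrey data compare \cite{BT}. Let
\[
\mathcal E(\rho)=\frac1\rho\ \sup_{x,\ 0\le t\le T_1}\Big(\int_{B_\rho(x)}e(t)+\int_{(t-\rho^2)_+}^t\int_{B_\rho(x)}|\nabla v|_z^2\Big),
\]
where $T_1>0$ is so small that $\mathcal E(r)\le2\eps^2$. We claim that for $\rho\le r$, $\sigma\le1/2$ and some $C_4\ge1$,
\begin{equation}\label{eq:iter}
\mathcal E(\sigma\rho)\le C_4\eps^2+\big(C_4\sigma+C_\sigma\mathcal E(\rho)^{1/2}+C_\sigma\rho^{1/4}\big)\mathcal E(\rho).
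\end{equation}
Fix $x_1$ and $t_1\le T_1$. Put $t_0=(t_1-\rho^2)_+$, $J=(t_0,t_1)$ and $\mathcal E=\mathcal E(\rho)$. We test \eqref{eq:e} on $J\times\T^2$ with $\omega=\sigma\rho\,G_{t_1+\sigma^2\rho^2-t}(\cdot-x_1)$. If $t_0=0$, all estimates are first made from a time $s>0$, and then $s\to0$. The left side controls the expression defining $\mathcal E(\sigma\rho)$ at $(t_1,x_1)$. The term at time $t_0$ is at most $C\sigma\mathcal E$ if $t_0>0$, and at most $C\eps^2$ if $t_0=0$. Since $\omega+\rho|\nabla_H\omega|\le C_\sigma\rho\,G_{4\rho^2}$, the remaining terms are bounded by
\[
C_\sigma\sup_x\int_J\int_{B_\rho(x)}\Big(\rho^{-2}\int_I|v|^3dz+\rho^{-1}|v|_z|\nabla_H\pi|\Big).
\]
On the column $B_\rho(x)\times I$ we have $\|v\|_6\le C(\|\nabla v\|_2+\rho^{-1}\|v\|_2)$, so the cubic term is at most $C_\sigma\mathcal E^{3/2}$. By the Gagliardo--Nirenberg inequality on $B_\rho(x)$, the norms of $|v|_z$ in $L^6(J;L^3)$ and $L^3(J;L^6)$ are at most $C(\rho\mathcal E)^{1/2}$. We apply Lemma~\ref{lem:press} with $q=6/5$, $p=3/2$, $\chi=1$ and $g=C|v|_z|\nabla v|_z$. Here $\nn g\le C\rho\mathcal E$ and $\nn\Lambda\le C\rho\mathcal E^{1/2}$. So the pressure term is at most $C_\sigma\rho^{1/2}|\log\rho|(\mathcal E+\mathcal E^{3/2})$, and \eqref{eq:iter} follows.

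Fix $\sigma=1/(4C_4)$. If $\eps$ and $r$ are small, induction gives $\mathcal E(\sigma^jr)\le2C_4\eps^2$ for all $j$. Hence $\rho\av{v(t)}_\rho^2\le C\eps^2$ for $\rho\le r$ and $t\le T_1$.

\textbf{Step 3.} It follows that $a_n=v(T_1/n)\in\mathcal R$ satisfies $[a_n]_{1/4,r}\le C\eps$. Moreover, $a_n\to v_0$. The corresponding solutions are $v(\cdot+T_1/n)$, so Theorem~\ref{thm:gen}(c) identifies $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:besov}]
Uniqueness follows from Proposition~\ref{prop:unique}, applied with the smaller of the two values of $\theta$.

Let $p>4$ and $\theta=2/p$. We may assume $s=s_p<0$. By H\"older's inequality, reflection, and the heat semigroup estimate in Besov spaces,
\[
\av{S_{\sigma^3}Z_{\sigma^2}a}_\rho\le C\rho^{-2/p}\|S_{\sigma^3}Z_{\sigma^3}a\|_p\le C\rho^{-2/p}\sigma^{3s/2}\|a\|_{B^s_{pq}} .
\]
Since $3s_p/2=2/p-1/2$, this means $[a]_{\theta,r}\le C\|a\|_{B^s_{pq}}$. For bounded $a$ we have $[a]_{\theta,r}\le Cr^{1/2}\|a\|_\infty$. Fix $\psi\in C_c^\infty(I)$ with $\overline\psi=1$. The map $a\mapsto a-\psi Q\overline a$ is a bounded projection of $B^s_{pq}$ onto the fields with $\dv\overline a=0$, and it maps $C_c^\infty(\Omega)^2$ into $\mathcal R$. So $\mathcal R$ is dense among these fields. Consequently, for every $\eps>0$ there is $r>0$ such that a neighbourhood of $v_0$ lies in $\mathcal Y(\theta,r,\eps)$. Now apply Theorem~\ref{thm:gen}.

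It remains to treat $s>0$, and $s=0$ with $q\le2$. We claim that in these cases $\sup_\rho\rho^{1/2}\av a_\rho\le C\|a\|_{B^s_{pq}}$. For $p\ge4$ this follows from $B^s_{pq}\hookrightarrow L^4$. For $2\le p<4$, let $a_j$ be the dyadic blocks of an extension of $a$. H\"older's inequality and Bernstein's inequality in $x$ give
\[
\av{a_j}_\rho\le C\min\{\rho^{-2/p},2^{2j/p}\}\,2^{-j(2/p-1/2)}\|a\|_{B^s_{pq}},
\]
and the claim follows by summation. For $p<2$ use $B^s_{pq}\hookrightarrow B^{1/2}_{2q}$. Since smooth fields are dense in $B^s_{pq}$, for every $\eps>0$ there is $r>0$ such that \eqref{eq:morrey2} holds on a neighbourhood of $v_0$. All assertions now follow from the proof of Theorem~\ref{thm:LH} and from Theorem~\ref{thm:gen}.
\end{proof}

\subsection{Optimality}

The example rests on an interaction of two high frequencies which produces a lower one, as in the work of Bourgain and Pavlovi\'c \cite{BP}.

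\begin{proof}[Proof of Theorem~\ref{thm:opt}]
\textbf{Step 1.} We construct the datum. We may assume $s>-1$. Since $s<s_p$, there is $\eta\in(0,1/4)$ with $(\frac32+3\eta)s+\frac12+2\eta-\frac2p<0$. For large $M$ put
\[
A=M^{1/2+2\eta},\qquad N=M^{3/2+3\eta},\qquad \kappa=AM/N=M^{-\eta}.
\]
Fix nonzero, nonnegative $\phi\in C_c^\infty(B_1(0))$ and $\psi\in C^\infty_c(I)$, and let $\phi_M(x)=\phi(Mx)$. Define $a_M=\partial_z\Psi\in\mathcal R$, where
\[
\Psi=A\phi_M\psi\,\big(\sin Nx_1,\ M^{-1}\sin Mz\,\cos Nx_1\big).
\]
Then $\|a_M\|_p\le CAM^{-2/p}$. Three integrations by parts in $x_1$, together with $(M/N)^3\le1/N$, give $\|a_M\|_{W^{-1,p}}\le CN^{-1}AM^{-2/p}$. By interpolation, $\|a_M\|_{B^s_{p1}}\le CN^sAM^{-2/p}\to0$. Also $\|a_M\|_2\le CA/M\to0$. We choose $M_j\to\infty$ so rapidly that $v_0=\sum_ja_{M_j}$ converges in $B^s_{p1}\cap\Ls$, and that for each $M=M_j$
\[
v_0=a'+a_M+a'',\qquad \|a'\|_{C^1}\le M^{1/2},\qquad \|a''\|_2\le M^{-2}.
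\]
Suppose that $v$ is a classical solution with initial value $v_0$ and $\|v\|_{\theta,r}<\infty$. Constants may now depend on this norm, but not on $M=M_j$.

\textbf{Step 2.} Let $w^0=-AN\phi_M\psi\cos(Nx_1)e^{-N^2t}$. We claim that
\begin{equation}\label{eq:w0}
\av{w-w^0}_{t,1/M}\le C\qquad\text{for }t\le M^{-2}.
\end{equation}
We use \eqref{eq:w}, which bounds $w^N$. The part of $w^L$ coming from $a'$ is bounded by $CM^{1/2}$. The part coming from $a''$ has norm at most $CM^{-2}$ in $L^2L^2$. For the part coming from $a_M$, note that $(\partial_t-\Delta)(e^{-N^2t}\Psi)$ has norm at most $CA/N$ in $L^1L^2$. By the energy estimate, $\nabla(S_tD_t\Psi-e^{-N^2t}\Psi)$ has norm at most $CA/N\le C/M$ in $L^2L^2$. Finally, $|w^0+e^{-N^2t}\dv\Psi|\le CAMe^{-N^2t}$ and $AM\le N$. This proves \eqref{eq:w0}.

\textbf{Step 3.} We construct a test function. Let $\varphi_0=-M^{-1}\phi_M\,\partial_z(\psi\cos Mz)$, and define $\varphi_k$ recursively. If
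\[
\partial_z(w^0\varphi_{k-1})=e^{-kN^2t}\sum_{|l|\le k}c_{kl}(x,z)e^{ilNx_1},
\]
where the $c_{kl}$ are built from $\phi_M$ and functions of $z$, then we set
\[
\varphi_k=e^{-kN^2t}\sum_{|l|\le k}\frac{c_{kl}(x,z)}{(k+l^2)N^2}\,e^{ilNx_1}.
\]
By induction, $|\partial^\alpha c_{kl}|\le C_{k,\alpha}\kappa^kN^2M^{|\alpha|}$. Hence, for $k\ge1$,
\[
(\partial_t+\Delta)\varphi_k=-w^0\partial_z\varphi_{k-1}+O(NM)e^{-N^2t}.
\]
Fix $n\ge1$, depending only on $\eta$, with $\kappa^{n+1}N\le M$. Then $\varphi=\varphi_0+\dots+\varphi_n$ is real, is supported in $B_{1/M}(0)\times\operatorname{supp}\psi$, has $\overline\varphi=0$, and satisfies
\begin{gather*}
|(\partial_t+\Delta+w^0\partial_z)\varphi|\le C(M^2+NMe^{-N^2t}),\\
|\varphi|\le C,\qquad|\partial_z\varphi|\le CM,\qquad|\nabla_H\varphi|\le C(M+Ne^{-N^2t}).
\end{gather*}

\textbf{Step 4.} We test the equation for the second component $v^{(2)}$ with $\varphi$. The pressure drops out, and
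\[
\frac d{dt}\int_\Omega v^{(2)}\varphi=\int_\Omega v^{(2)}\big((\partial_t+\Delta+w^0\partial_z)\varphi+v\cdot\nabla_H\varphi+(w-w^0)\partial_z\varphi\big).
\]
Integrate over $(0,M^{-2})$ and use $|v|_z\le Ct^{-1/4}$. The first term on the right contributes at most $CM^{-2}(M^{1/2}+MN^{-1/2})$, and the second at most $CM^{-2}$. By \eqref{eq:w0}, applied on dyadic time intervals, the third contributes at most $CM^{-3/2}$. The term at time $M^{-2}$ obeys the same bound. Therefore
\[
\Big|\int_\Omega v_0^{(2)}\varphi(0)\Big|\le CM^{-3/2}.
\]
The contributions of $a'$ and $a''$ to this integral are also $O(M^{-3/2})$. On the other hand,
\begin{align*}
a_M^{(2)}&=A\phi_M\cos(Nx_1)\big(\psi\cos Mz+O(1/M)\big),\\
\varphi_1(0)&=-\tfrac12\kappa\,\phi_M^2\cos(Nx_1)\big(\psi^2\cos Mz+O(1/M)\big).
\end{align*}
So $\int a_M^{(2)}\varphi_1(0)=-(c+o(1))\kappa AM^{-2}$, where $c=\frac18\int\phi^3\int\psi^3>0$. The term with $\varphi_0$ is $O(AM^{-1}N^{-1})$, by an integration by parts in $x_1$. The terms with $k\ge2$ are $O(\kappa^2AM^{-2})$. We conclude that $\kappa A\le CM^{1/2}$ for large $j$. This contradicts $\kappa A=M^{1/2+\eta}$.
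\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The maximal regularity approach of \cite{G1} admits external forces and yields solutions which are continuous in time with values in the space of the data. The present approach relies on a priori bounds, compactness and uniqueness instead of a contraction. It reaches much rougher data, but we have treated only the unforced equations, and we do not claim that the solution remains bounded in $B^s_{pq}$ as $t\to0$.

Optimality has a different meaning on the two sides of $p=4$. For $p<4$ and Neumann conditions, uniqueness itself fails below $s_p$, by Remarks~\ref{rem:main}(a). For $p>4$, Theorem~\ref{thm:opt} shows that below $s_p$ solutions leave the scaling invariant class, but it does not produce two solutions with the same datum. Whether this happens for $2/p-1/2<s<s_p$ remains open. Also not decided here are the spaces $B^0_{4q}$ with $q>2$, and the limiting case $\theta=0$ of Theorem~\ref{thm:gen}, which corresponds to $B^{-1/3}_{\infty\infty}$ and $L^\infty_HL^1_z$.

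\begin{thebibliography}{99}

\bibitem{BP} J.~Bourgain and N.~Pavlovi\'c. Ill-posedness of the Navier--Stokes equations in a critical space in 3D. {\em J. Funct. Anal.}, 255:2233--2247, 2008.

\bibitem{BT} Z.~Bradshaw and T.-P.~Tsai. Global existence, regularity, and uniqueness of infinite energy solutions to the Navier--Stokes equations. {\em Comm. Partial Differential Equations}, 45:1168--1201, 2020.

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. {\em Comm. Pure Appl. Math.}, 35:771--831, 1982.

\bibitem{CT} C.~Cao and E.~S.~Titi. Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. {\em Ann. of Math.}, 166:245--267, 2007.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent. Math.}, 98:511--547, 1989.

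\bibitem{FS} C.~Fefferman and E.~M.~Stein. Some maximal inequalities. {\em Amer. J. Math.}, 93:107--115, 1971.

\bibitem{G1} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein and T.~Kashiwabara. Analyticity of solutions to the primitive equations. {\em Math. Nachr.}, 293:284--304, 2020.

\bibitem{G2} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein and T.~Kashiwabara. The hydrostatic Stokes semigroup and well-posedness of the primitive equations on spaces of bounded functions. {\em J. Funct. Anal.}, 279:108561, 2020.

\bibitem{G3} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein and T.~Kashiwabara. The primitive equations in the scaling-invariant space $L^\infty(L^1)$. {\em J. Evol. Equ.}, 21:4145--4169, 2021.

\bibitem{HK} M.~Hieber and T.~Kashiwabara. Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces. {\em Arch. Ration. Mech. Anal.}, 221:1077--1115, 2016.

\bibitem{KY} H.~Kozono and M.~Yamazaki. Semilinear heat equations and the Navier--Stokes equation with distributions in new function spaces as initial data. {\em Comm. Partial Differential Equations}, 19:959--1014, 1994.

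\bibitem{KPRZ} I.~Kukavica, Y.~Pei, W.~Rusin and M.~Ziane. Primitive equations with continuous initial data. {\em Nonlinearity}, 27:1135--1155, 2014.

\bibitem{KZ} I.~Kukavica and M.~Ziane. On the regularity of the primitive equations of the ocean. {\em Nonlinearity}, 20:2739--2753, 2007.

\bibitem{L2D} J.~Li, L.~Liu, E.~S.~Titi and D.~Wang. Uniqueness of Leray--Hopf weak solutions to the two-dimensional viscous primitive equations. Preprint, arXiv:2610.11339.

\bibitem{L3D} J.~Li, L.~Liu, E.~S.~Titi and D.~Wang. The sharp integrability threshold for the three-dimensional viscous primitive equations. Part I: Non-uniqueness of Leray--Hopf weak solutions. Preprint, arXiv:2612.48869.

\bibitem{LT} J.~Li and E.~S.~Titi. Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data. {\em SIAM J. Math. Anal.}, 49:1--28, 2017.

\bibitem{LiaoTan} M.~Liao and Z.~Tan. Nonuniqueness of Leray--Hopf weak solutions to the three-dimensional viscous primitive equations. Preprint, arXiv:2612.43105.

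\bibitem{LTW} J.-L.~Lions, R.~Temam and S.~Wang. On the equations of the large-scale ocean. {\em Nonlinearity}, 5:1007--1053, 1992.

\bibitem{Triebel} H.~Triebel. {\em Theory of Function Spaces}. Birkh\"auser, Basel, 1983.

\end{thebibliography}
\end{document}
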